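\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\usepackage{mathtools,stmaryrd}
\hideLIPIcs
\nolinenumbers

\newcommand{\UU}{\mathcal U}
\newcommand{\N}{\mathbb N}
\newcommand{\Empty}{\mathbf 0}
\newcommand{\Unit}{\mathbf 1}
\newcommand{\Bool}{\mathbf 2}
\newcommand{\defeq}{\vcentcolon\equiv}
\newcommand{\Fam}{\mathsf{Fam}}
\newcommand{\IR}{\mathsf{IR}}
\newcommand{\Tr}{\mathsf{Tr}}
\newcommand{\Br}{\mathsf{Br}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\out}{\mathsf{out}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\argu}{\mathsf{arg}}
\newcommand{\Req}{\mathsf{Req}}
\newcommand{\ar}{\mathsf{ar}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\fst}{\mathsf{fst}}
\newcommand{\snd}{\mathsf{snd}}
\newcommand{\Acc}{\mathsf{Acc}}
\newcommand{\blim}{\mathsf{lim}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}

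\title{Reducing Induction-Recursion to Mahlo Universes with Brouwer Trees}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Type theory}
\keywords{Induction-recursion, Mahlo universes, Brouwer trees, homotopy type theory}

\begin{document}
\maketitle

\begin{abstract}
In classical set theory, inductive-recursive definitions are justified by a Mahlo cardinal. In type theory, they can be used to show that a universe is Mahlo. We prove the converse inside type theory: a Mahlo universe contains every inductive-recursive type of Dybjer and Setzer, whatever the size of the type it decodes into. The two principles are connected through a third one, which says that every monotone operation on Brouwer trees has a closed number class. The argument is constructive and needs only function extensionality. Its computation rules hold up to identification. We further show that the simplicial model of univalent foundations supports induction-recursion with judgemental computation rules. Assuming choice, we also construct higher inductive-recursive types whose decoding function is an embedding, such as least univalent universes.
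\end{abstract}

\section{Introduction}

Induction-recursion~\cite{dybjer} generates a type $U$ together with a function $T : U \to D$, and lets the constructors of $U$ refer to $T$. It is the standard way to define universes in Agda, and it is used alongside the univalence axiom, for example in recent work on ordinal notations~\cite{escardo}. It is also unusually strong. Ordinary inductive types reduce to a single construction, the W-type, and the same is true of inductive-recursive types when $D$ is small~\cite{smallIR}. For large $D$, this reduction only produces a large $U$, whereas the point of the principle is that $U$ is small.

The natural candidate for the missing ingredient is the \emph{Mahlo} property~\cite{setzer}: every operation on families of small types has a small universe closed under it. Dybjer and Setzer showed that induction-recursion implies this property~\cite{DS03}. In the other direction, they gave a model in classical set theory with a Mahlo cardinal~\cite{DS99}. This leaves two questions.
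\begin{enumerate}
\item Can induction-recursion be derived from the Mahlo property in type theory itself?
\item Does it have a model in which univalence holds?
\end{enumerate}
We are not aware of a previous answer to either. The second, together with its version for higher inductive-recursive types, is on the nLab's list of open problems in homotopy type theory~\cite{nlab}.

The classical construction iterates an operator along the ordinals. It uses least stages and regular cardinals, and neither is available constructively. Our replacement comes from Kraus, Nordvall Forsberg, and Xu~\cite{KNX}. They connect a small type of \emph{Brouwer trees} with the large type of wellfounded orders. Their key step is to characterise the order on trees by simulation: one limit is below another when each term of the first is below some term of the second. They also suggest number classes with larger arities. We use the same characterisation to compare small Brouwer trees with the elements of a large inductive-recursive type. The elements below any one tree form a small type, so it remains to find a number class that bounds all of them.

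Trees of this kind have a longer history as constructive ordinals~\cite{CHS}, and Pitts and Steenkamp~\cite{PS} and van den Berg~\cite{vdB} build initial algebras by iterating along such ordinals. There, the functor is required to preserve colimits of a given shape. Here the arities of the constructors are produced by the iteration itself, and finding the shape is the whole problem.

\paragraph*{Contributions}
\begin{itemize}
\item We prove that a universe has induction-recursion if and only if it is Mahlo, if and only if it has closed number classes of Brouwer trees (\cref{thm:main}).
\item We deduce that decoding into the universe itself is as strong as decoding into arbitrarily large types, and that in extensional type theory the rules of Dybjer and Setzer are derivable from the Mahlo property (\cref{cor:main}).
\item We interpret induction-recursion, with judgemental computation rules, in the simplicial model of univalence (\cref{thm:model}).
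\item Assuming choice, we construct the higher inductive-recursive types whose decoding function is an embedding (\cref{thm:higher}). We do not treat arbitrary path constructors.
\end{itemize}

\paragraph*{Full Proofs}
The body of the paper gives the definitions, the statements and the main ideas. Complete proofs are in the appendix. They have not been machine-checked.

\section{Underlying Theory and Notation}

We work in intensional Martin-L\"of type theory with function extensionality, and follow the notation of the HoTT book~\cite{hott}. There is a cumulative hierarchy of universes, closed under $\Pi$, $\Sigma$, identity types, finite types, $\N$, sums $A \uplus B$, and inductive families. Univalence and higher inductive types are assumed only where we say so. ``There is'' always means $\Sigma$; for its truncation we say ``there merely is''. We write $\fib_\varphi(x)$ for $\Sigma y.\, \varphi\, y = x$.

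We fix a universe $\UU$, and write $\UU^+$ for any larger universe containing the types under discussion. A type is \emph{small} if there is an equivalent type in $\UU$. Small types are closed under $\Sigma$, $\Pi$ and $\uplus$. We also need the following known fact~\cite{shulman-idem,dJE}.

\begin{lemma}\label{lem:retract}
A retract of a small type is small.
\end{lemma}

A \emph{family} is an element of $\Fam \defeq \Sigma(I : \UU).(I \to \UU)$. A type $A$ \emph{occurs} in the family $(I,B)$ if there is $i : I$ with $B\,i \simeq A$. We write $\fa \sqsubseteq \fb$ if every member of the family $\fa$ occurs in $\fb$. This relation is transitive.

\section{Three Closure Principles for a Universe}

We introduce the three principles in turn, and then state how they are related.

\subsection{Inductive-Recursive Definitions}

Let $D : \UU^+$. The type $\IR(D)$ of \emph{codes}~\cite{DS99,DS03} is inductively generated by
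\begin{align*}
\iota &: D \to \IR(D), \\
\sigma &: (A : \UU) \to (A \to \IR(D)) \to \IR(D), \\
\delta &: (A : \UU) \to ((A \to D) \to \IR(D)) \to \IR(D).
\end{align*}
A code describes the input of a constructor. With $\sigma$ it asks for an element of $A$, with $\delta$ it asks for $A$-many inductive arguments, and with $\iota$ it stops and announces a decoding. We call the type $A$ in $\delta\,A\,G$ an \emph{arity}.

Given a type $X$ and $T : X \to D$, recursion on $\gamma$ defines the type $\sem\gamma(X,T)$ of inputs. Each input $x$ has an output $\out\,x : D$, a type $\Pos\,x : \UU$ of positions, and inductive arguments $\argu_x : \Pos\,x \to X$:
\[
\begin{array}{l|l|lll}
\gamma & x : \sem\gamma(X,T) & \out\,x & \Pos\,x & \argu_x \\ \hline
\iota\,d & \ast : \Unit & d & \Empty & \\
\sigma\,A\,G & (a,y) : \Sigma(a : A).\sem{G\,a}(X,T) & \out\,y & \Pos\,y & \argu_y \\
\delta\,A\,G & (g,y) : \Sigma(g : A \to X).\sem{G(T \circ g)}(X,T) & \out\,y & A \uplus \Pos\,y & [g,\argu_y]
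\end{array}
\]
For example, take $D \defeq \UU$. The constructor for $\Pi$-types in a universe has the code $\delta\,\Unit\,(\lambda A.\,\delta\,(A\,\ast)\,(\lambda B.\,\iota((a : A\,\ast) \to B\,a)))$. Its second arity depends on the decoding of its first argument.

\begin{definition}[having induction-recursion]\label{def:IR}
A \emph{$\gamma$-algebra} consists of a type $X$, a map $T : X \to D$, and a map $c : \sem\gamma(X,T) \to X$ with
\begin{equation}\label{eq:T}
T(c\,x) = \out\,x \quad\text{for all } x.
\end{equation}
It is \emph{inductive} if, for every type family $Q$ over $X$ (in any universe) and every
\[
m : (x : \sem\gamma(X,T)) \to ((p : \Pos\,x) \to Q(\argu_x\,p)) \to Q(c\,x),
\]
there is $e : (u : X) \to Q\,u$ with
\begin{equation}\label{eq:beta}
e(c\,x) = m\,x\,(e \circ \argu_x) \quad\text{for all } x.
\end{equation}
The universe $\UU$ \emph{has induction-recursion} if, for every $D$ and every $\gamma : \IR(D)$, there is an inductive $\gamma$-algebra with $X : \UU$.
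\end{definition}

These are the rules of Dybjer and Setzer, except that they ask for \eqref{eq:T} and \eqref{eq:beta} to hold judgementally. We call that version \emph{strict}.

\subsection{Mahlo Universes}

Think of a family $(V,\El)$ as a small universe of codes. A \emph{$V$-family} is a family of the form $(\El\,v, \El \circ b)$, given by $v : V$ and $b : \El\,v \to V$.

\begin{definition}[being Mahlo]\label{def:mahlo}
Let $f : \Fam \to \Fam$. A family $(V,\El)$ is \emph{closed under $f$} if $\Empty$, $\Unit$ and $\Bool$ occur in it and, for every $V$-family $\fb \equiv (I,B)$:
\begin{enumerate}[(a)]
\item the type $\Sigma(i : I).B\,i$ occurs in $(V,\El)$;
\item the index type of $f\,\fb$ occurs in $(V,\El)$, and $f\,\fb \sqsubseteq (V,\El)$.
\end{enumerate}
The universe $\UU$ \emph{is Mahlo} if, for every $f$, there is a family closed under $f$.
\end{definition}

The usual formulations~\cite{setzer,DS03} ask for closure under further type formers, and so they imply this one. Note that the definition mentions no type $D$ and no elimination principle for $V$.

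\subsection{Closed Number Classes of Brouwer Trees}

The large type $\Tr$ of \emph{trees} has one constructor, which takes $A : \UU$ and $h : A \to \Tr$ to $\blim_A h$. We read this tree as the least ordinal strictly above every $h\,a$. Zero and successors are the cases $A \equiv \Empty$ and $A \equiv \Unit$. Trees are ordered by \emph{simulation}:
\[
\blim_A h \leq \blim_B k \;\defeq\; (a : A) \to \Sigma(b : B).\; h\,a \leq k\,b.
\]
This is the clause that Kraus, Nordvall Forsberg, and Xu obtain for two limits by an encode-decode argument~\cite[Section 4.1]{KNX}. We take it as the definition, for all arities, and leave it untruncated. Unlike them, we do not identify bisimilar trees. Our constructions respect $\leq$, and \cref{lem:retract} will remove the duplicates at the end.

The \emph{number class} $\Br(\fa) : \UU$ of a family $\fa \equiv (I,B)$ is the W-type with constructor $(i : I) \to (B\,i \to \Br(\fa)) \to \Br(\fa)$. We keep the evident map $\Br(\fa) \to \Tr$ implicit. The family with members $\Empty$, $\Unit$ and $\N$ gives the countably branching Brouwer trees.

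\begin{lemma}\label{lem:trees}
\begin{enumerate}[(a)]
\item The relation $\leq$ is transitive, and $h\,a \leq \blim_A h$ for all $a : A$.
\item If $A$ occurs in $\fa$, every $k : A \to \Br(\fa)$ has an upper bound $\bigsqcup k : \Br(\fa)$. Moreover, if $h : A \to \Tr$ satisfies $h\,a \leq k\,a$ for all $a$, then $\blim_A h \leq \bigsqcup k$.
\item If $\fa \sqsubseteq \fb$, then for every $t : \Br(\fa)$ there is $t' : \Br(\fb)$ with $t \leq t'$.
\end{enumerate}
\end{lemma}

\begin{definition}[having closed number classes]\label{def:classes}
An operation $F : \Tr \to \Fam$ is \emph{monotone} if $t \leq t'$ implies $F\,t \sqsubseteq F\,t'$. A family $\fa$ is \emph{$F$-closed} if $\Empty$ and $\Bool$ occur in it and $F\,t \sqsubseteq \fa$ for all $t : \Br(\fa)$. The universe $\UU$ \emph{has closed number classes} if every monotone $F$ has an $F$-closed family.
\end{definition}

This is a constructive reading of the statement that every monotone function on ordinals has a regular closure point. We can now state the main result.

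\begin{theorem}\label{thm:main}
The following are logically equivalent:
\begin{enumerate}[(i)]
\item $\UU$ is Mahlo;
\item $\UU$ has closed number classes;
\item $\UU$ has induction-recursion.
\end{enumerate}
\end{theorem}

The implication from (iii) to (i) is due to Dybjer and Setzer~\cite{DS03}. We prepare the other two in \cref{sec:measure}, and prove all three in \cref{sec:implications}.

\section{Measuring Inductive-Recursive Types by Trees}\label{sec:measure}

In this section we fix $D$ and $\gamma : \IR(D)$. None of the three principles is assumed.

\subsection{The Large Solution}

Codes describe polynomial functors, as observed by Hancock et al.~\cite{smallIR}. We use this in the following form.

\begin{lemma}\label{lem:poly}
Let $T : X \to D$ and $\varphi : Y \to X$.
\begin{enumerate}[(a)]
\item If $X$ is small, then so is $\sem\gamma(X,T)$.
\item There is a map $\varphi_* : \sem\gamma(Y,T \circ \varphi) \to \sem\gamma(X,T)$ that preserves $\out$. There is an equivalence $\Pos(\varphi_* y) \simeq \Pos\,y$, under which $\argu_{\varphi_* y}$ agrees with $\varphi \circ \argu_y$.
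\item The induced map
\[
\sem\gamma(Y,T \circ \varphi) \to \Sigma(x : \sem\gamma(X,T)).\;(p : \Pos\,x) \to \fib_\varphi(\argu_x\,p)
\]
is an equivalence.
\end{enumerate}
\end{lemma}

An inductive family indexed by $D$ therefore solves the problem in a larger universe.

\begin{lemma}\label{lem:large}
There is an inductive $\gamma$-algebra $(W,T,c)$ with $W : \UU^+$. If $W$ is small, then there is an inductive $\gamma$-algebra whose carrier is in $\UU$.
\end{lemma}

From now on, $(W,T,c)$ denotes this algebra.

\subsection{Domination}

Elements of $W$ are wellfounded, so the simulation clause makes sense with an element of $W$ on the left. By recursion on the tree $t$, we define what it means for $t$ to \emph{dominate} $w : W$:
\[
w \preceq \blim_A h \;\defeq\; \Sigma(x : \sem\gamma(W,T)).\;(c\,x = w) \times \big((p : \Pos\,x) \to \Sigma(a : A).\; \argu_x\,p \preceq h\,a\big).
\]
The \emph{stage} of $t$ is $W_t \defeq \Sigma(w : W).\, w \preceq t$.

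\begin{lemma}\label{lem:stages}
\begin{enumerate}[(a)]
\item If $w \preceq t$ and $t \leq t'$, then $w \preceq t'$.
\item Every stage $W_t$ is small.
\item If there is a family $\fa$ such that every $w : W$ is dominated by some $t : \Br(\fa)$, then $W$ is small.
\end{enumerate}
\end{lemma}

\subsection{Requests}

To apply \cref{lem:stages}(c), we need a family containing all the arities that $\gamma$ will ever use. We cannot collect them over $W$, which is large, but we can collect them over a stage. A \emph{request} is a partial input which stops at a $\delta$. For a code $\beta$ and $T : X \to D$, put
\begin{align*}
\Req(\iota\,d,X,T) &\defeq \Empty, \\
\Req(\sigma\,A\,G,X,T) &\defeq \Sigma(a : A).\,\Req(G\,a,X,T), \\
\Req(\delta\,A\,G,X,T) &\defeq \Unit \uplus \Sigma(g : A \to X).\,\Req(G(T \circ g),X,T).
\end{align*}
Each request $r$ has an arity $\ar\,r : \UU$. It is $A$ for $\mathsf{inl}\,\ast$ in the last clause, and is otherwise inherited from the second component. We abbreviate $\Req(\beta,W_t,T \circ \fst)$ to $\Req_t(\beta)$.

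\begin{lemma}\label{lem:req}
If $X$ is small, then so is $\Req(\beta,X,T)$. Every $\varphi : Y \to X$ induces an arity-preserving map $\Req(\beta,Y,T \circ \varphi) \to \Req(\beta,X,T)$.
\end{lemma}

By \cref{lem:stages,lem:req}, the type $\Req_t(\beta)$ is small, and $t \leq t'$ gives an arity-preserving map $\Req_t(\beta) \to \Req_{t'}(\beta)$. After replacing $\Req_t(\gamma)$ by its copy in $\UU$, we thus have a monotone operation
\[
F_\gamma : \Tr \to \Fam, \qquad F_\gamma\,t \defeq (\Req_t(\gamma), \ar).
\]

\section{Implications Between the Principles}\label{sec:implications}

We now go around the cycle of \cref{thm:main}.

\subsection{From Mahlo Universes to Number Classes}

The Mahlo property concerns operations on families, while \cref{def:classes} concerns operations on trees. The link is that a single tree uses only a few of the available arities.

\begin{lemma}\label{lem:support}
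Let $(V,\El)$ be closed under some $f$. For every $t : \Br(V,\El)$, there are a $V$-family $\fb$ and $t' : \Br(\fb)$ with $t \leq t'$.
\end{lemma}

\begin{theorem}\label{thm:M-to-N}
If $\UU$ is Mahlo, then it has closed number classes.
\end{theorem}

Given $F$, we apply the Mahlo property to the operation which sends $\fb$ to the sum of the families $F\,t$ for $t : \Br(\fb)$.

\subsection{From Number Classes to Induction-Recursion}

Let $\fa$ be $F_\gamma$-closed. Call $w : W$ \emph{bounded} if there is $t : \Br(\fa)$ with $w \preceq t$. Call a code $\beta$ \emph{tame} if $\ar\,r$ occurs in $\fa$ for all $t : \Br(\fa)$ and $r : \Req_t(\beta)$. Thus $\gamma$ is tame.

We want to show that $c\,x$ is bounded whenever its arguments are. There is an apparent circularity. To take a limit of the bounds, we need the arities of $x$ to occur in $\fa$, and we only know this once the arguments have a common bound. It is resolved by following the code, because each arity depends only on earlier arguments.

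\begin{lemma}\label{lem:common}
Let $\beta$ be tame and $x : \sem\beta(W,T)$. If every argument of $x$ is bounded, then there is a single $s : \Br(\fa)$ that dominates all of them.
\end{lemma}

\begin{theorem}\label{thm:N-to-IR}
If $\UU$ has closed number classes, then it has induction-recursion.
\end{theorem}

\subsection{From Induction-Recursion to Mahlo Universes}

The last implication needs very little of \cref{def:IR}.

\begin{theorem}[Dybjer and Setzer~\cite{DS03}]\label{thm:IR-to-M}
If every $\gamma : \IR(\UU)$ has an algebra with carrier in $\UU$, then $\UU$ is Mahlo.
\end{theorem}

\Cref{thm:M-to-N,thm:N-to-IR,thm:IR-to-M} together prove \cref{thm:main}. They also give the following.

\begin{corollary}\label{cor:main}
\begin{enumerate}[(a)]
\item Induction-recursion for $D \equiv \UU$ implies induction-recursion for every $D$, in every larger universe.
\item With equality reflection, $\UU$ is Mahlo if and only if it has strict induction-recursion.
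\item With univalence and propositional truncation, $\UU$ has induction-recursion as soon as, for every $f : \Fam \to \Fam$, there merely is a family closed under $f$.
\end{enumerate}
\end{corollary}

\section{Induction-Recursion and Univalence}

\subsection{The Simplicial Model}

\Cref{thm:main} does not say whether the three principles are compatible with univalence. They are, even in their strict form. We argue in ZFC, with inaccessible cardinals $\kappa_0 < \kappa_1 < \dots < \kappa_\omega$. In the simplicial model~\cite{KL}, types are Kan fibrations with fibres of size less than $\kappa_\omega$, and the univalent universe $\UU_i$ classifies those with fibres of size less than $\kappa_i$.

\begin{theorem}\label{thm:model}
If $\kappa_i$ is a Mahlo cardinal, then the universe $\UU_i$ of the simplicial model has strict induction-recursion.
\end{theorem}

The size argument is the classical form of \cref{lem:common}, and adapts that of Dybjer and Setzer~\cite{DS99} to presheaves. For fibrancy we follow the treatment of W-types by van den Berg and Moerdijk~\cite{vdBM}. The point is that $\sem\gamma(X,T)$ is built from $\Sigma$ and $\Pi$ alone. It is therefore fibrant whenever $X$ is, although $T$ need not be a fibration.

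\subsection{Higher Inductive-Recursive Universes}

An inductive-recursive universe is usually not univalent, since different codes can have equivalent decodings. Shulman~\cite{shulman-blog} suggested repairing this with a path constructor. We specify the result by its universal property. A subtype $S$ of $D$ is \emph{$\gamma$-closed} if $\out\,x$ lies in $S$ for every $x : \sem\gamma(S)$, where $S$ decodes by its inclusion. We ask for the least such subtype to be small. The image of the ordinary inductive-recursive type is not obviously a solution, because a map into this image need not lift to codes.

For this subsection we assume univalence, truncations and pushouts. We also assume \emph{choice} in the following form: for a set $Z$ and arbitrary types $Y\,z$, we have $((z : Z) \to \|Y\,z\|) \to \|(z : Z) \to Y\,z\|$. A type is \emph{locally small} if its identity types are small.

\begin{theorem}\label{thm:higher}
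Assume choice, and let $\UU$ be Mahlo. For every locally small $D$ and every $\gamma : \IR(D)$, there is a small $\gamma$-closed subtype of $D$ that is contained in all $\gamma$-closed subtypes.
\end{theorem}

For $D \equiv \UU$, this gives the least univalent universe closed under the type formers described by $\gamma$. The choice principle holds in the simplicial model: propositions can be checked on the vertices of the context, and over a vertex every set is equivalent to a discrete simplicial set.

\section{Conclusions and Future Directions}

Induction-recursion, the Mahlo property, and the existence of closed number classes are three descriptions of the same closure condition on a universe. Brouwer trees connect the first two because they are small enough to be described by a family, while their simulation order can be extended to the elements of a large type. In extensional type theory, a hierarchy of Mahlo universes and a hierarchy of universes with strict induction-recursion therefore interpret each other.

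Some questions remain. Our reduction uses inductive families in a universe above $\UU$. It thus does not determine the exact proof-theoretic strength of Dybjer and Setzer's original framework, which has no such universe. In intensional type theory it yields identifications in \eqref{eq:T} and \eqref{eq:beta}, and we do not know a reduction that makes them judgemental. Finally, we have constructed only one class of higher inductive-recursive types, and we used choice to do so. Arbitrary path constructors, and a constructive version of \cref{thm:higher}, are left open.

\appendix
\section*{Appendix}

The proofs are grouped as follows:
\begin{itemize}
\item \cref{app:general} treats small types and trees;
\item \cref{app:measure} treats the large solution and its stages;
\item \cref{app:implications} proves the implications;
\item \cref{app:univalence} proves the results involving univalence.
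\end{itemize}

\section{Proofs about Small Types and Trees}\label{app:general}

\begin{proof}[Proof of \cref{lem:retract}]
Let $s : X \to Z$ and $r : Z \to X$ satisfy $r(s\,x) = x$, with $Z$ small. Consider the type
\[
\Sigma(z : \N \to Z).\,\Sigma(x : \N \to X).\;(\forall n.\; s\,x_n = z_n) \times (\forall n.\; r\,z_{n+1} = x_n).
\]
Contracting $x$ with the last component gives $\Sigma z.\,\forall n.\; s(r\,z_{n+1}) = z_n$, which is small. Contracting $z$ with the third component instead gives $\Sigma x.\,\forall n.\; r(s\,x_{n+1}) = x_n$. This is equivalent to $\Sigma x.\,\forall n.\; x_{n+1} = x_n$, and hence to $X$ by evaluation at $0$.
\end{proof}

\begin{proof}[Proof of \cref{lem:trees}]
(a) For transitivity, use induction on the first tree. Suppose $\blim_A h \leq \blim_B k \leq \blim_C l$. Given $a$, we get $b$ with $h\,a \leq k\,b$, and then $z : C$ with $k\,b \leq l\,z$. The induction hypothesis gives $h\,a \leq l\,z$.

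For the second claim, use induction on $\blim_A h$, and write $h\,a$ as $\blim_{A'} h'$. By the induction hypothesis for $h\,a$, we have $h'\,a' \leq h\,a$ for every $a'$. Choosing the index $a$ for every $a'$ shows $h\,a \leq \blim_A h$.

(b) Let $\fa \equiv (I,B)$ and $\varepsilon : B\,i \simeq A$. Let $\bigsqcup k$ be the tree with root $i$ and children $k \circ \varepsilon$. Then $k\,a$ is equal to its child at $\varepsilon^{-1}a$. This gives the second claim directly, and the first by (a).

(c) Use induction on $t$. The arity at its root occurs in $\fb$, and the induction hypothesis puts each child below a tree in $\Br(\fb)$. Apply (b) to these trees.
\end{proof}

\section{Proofs about the Large Solution}\label{app:measure}

\begin{proof}[Proof of \cref{lem:poly}]
All parts are by induction on $\gamma$. Part (a) follows from the closure properties of small types. For (b), set
\[
\varphi_*\ast \defeq \ast, \qquad \varphi_*(a,y) \defeq (a,\varphi_* y), \qquad \varphi_*(g,y) \defeq (\varphi \circ g, \varphi_* y).
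\]
The claims about $\out$, $\Pos$ and $\argu$ follow clause by clause.

In (c), the case $\iota$ is trivial, and the case $\sigma$ is the induction hypothesis applied fibrewise. For $\delta\,A\,G$, the induction hypothesis makes the domain equivalent to
\[
\Sigma(g' : A \to Y).\,\Sigma(x : \sem{G(T \circ \varphi \circ g')}(X,T)).\;\forall p.\,\fib_\varphi(\argu_x\,p).
\]
The map $g' \mapsto (\varphi \circ g', \lambda a.(g'\,a,\mathsf{refl}))$ is an equivalence from $A \to Y$ to $\Sigma(g : A \to X).\,\forall a.\,\fib_\varphi(g\,a)$. Reindexing along it, and merging the two products into one over $A \uplus \Pos\,x$, gives the codomain.
\end{proof}

\begin{proof}[Proof of \cref{lem:large}]
We start with a criterion. For a $\gamma$-algebra $(X,T,c)$, let $\Acc$ be the inductive family over $X$ with constructor
\[
\mathsf{acc} : \forall x.\,(\forall p.\,\Acc(\argu_x\,p)) \to \Acc(c\,x).
\]
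We claim that the algebra is inductive if $c$ is an equivalence and there is $\alpha : \forall u.\,\Acc\,u$.

Unfolding the definition, $\Acc\,u$ is equivalent to $\Sigma((x,q) : \fib_c(u)).\,\forall p.\,\Acc(\argu_x\,p)$. The fibres of $c$ are contractible, so $\Acc(c\,x) \simeq \forall p.\,\Acc(\argu_x\,p)$. Induction on $\alpha\,u$ now shows that every $\Acc\,u$ is a proposition. Given $Q$ and $m$, define
\[
e'(c\,x,\mathsf{acc}\,x\,k) \defeq m\,x\,(\lambda p.\,e'(\argu_x\,p,k\,p)), \qquad e\,u \defeq e'(u,\alpha\,u).
\]
Since $\alpha(c\,x) = \mathsf{acc}\,x\,(\alpha \circ \argu_x)$, equation \eqref{eq:beta} holds. This proves the claim.

Next, let $S \defeq \sem\gamma(D,\mathsf{id})$, and let $W' : D \to \UU^+$ be the inductive family with constructor
\[
\mathsf{sup} : (s : S) \to (\forall p.\,W'(\argu_s\,p)) \to W'(\out\,s).
\]
Put $W \defeq \Sigma(d : D).W'\,d$ and $T \defeq \fst$, so that $\fib_T(d) \simeq W'\,d$. \Cref{lem:poly}(c) for $\varphi \defeq T$, followed by unfolding $W'$, gives equivalences
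\[
\sem\gamma(W,T) \;\simeq\; \Sigma(s : S).\,\forall p.\,W'(\argu_s\,p) \;\simeq\; W.
\]
Let $c$ be their composite. Then $T(c\,x) = \out(T_* x) = \out\,x$. The element $(\out\,s,\mathsf{sup}\,s\,k)$ equals $c\,x$ for the input $x$ corresponding to $(s,k)$, and the arguments of this $x$ are the pairs $(\argu_s\,p,k\,p)$. By induction on $W'$, every element of $W$ is accessible, so the criterion applies.

Finally, let $\varphi : U \simeq W$ with $U : \UU$. By \cref{lem:poly}(c), $\varphi_*$ is an equivalence. Hence so is $c' \defeq \varphi^{-1} \circ c \circ \varphi_*$, and $(U,T \circ \varphi,c')$ is an algebra because $\varphi_*$ preserves $\out$. We show that $\varphi^{-1}w$ is accessible in it, by induction on $\Acc\,w$. If $w \equiv c\,x$, write $x = \varphi_* y$. Then $\varphi^{-1}w = c'\,y$, and the arguments of $y$ are the images under $\varphi^{-1}$ of those of $x$. They are accessible by the induction hypothesis. The criterion applies again.
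\end{proof}

\begin{proof}[Proof of \cref{lem:stages}]
(a) Use induction on $t \equiv \blim_A h$, and let $t' \equiv \blim_B k$. We keep the input $x$ and the path $c\,x = w$. For a position $p$ we have $a$ with $\argu_x\,p \preceq h\,a$, and then $b$ with $h\,a \leq k\,b$. The induction hypothesis gives $\argu_x\,p \preceq k\,b$.

(b) Use induction on $t \equiv \blim_A h$. The type $Y \defeq \Sigma(a : A).W_{h\,a}$ is small by the induction hypothesis. The projection $\varphi : Y \to W$ satisfies $\fib_\varphi(w) \simeq \Sigma(a : A).\,w \preceq h\,a$. Contracting $w$ with the path $c\,x = w$ in the definition of $W_t$, and using \cref{lem:poly}(c), we get
\[
W_t \;\simeq\; \Sigma(x : \sem\gamma(W,T)).\,\forall p.\,\fib_\varphi(\argu_x\,p) \;\simeq\; \sem\gamma(Y,T \circ \varphi).
\]
The last type is small by \cref{lem:poly}(a).

(c) The type $\Sigma(t : \Br(\fa)).W_t$ is small by (b). The assumption is a section of its projection to $W$, so \cref{lem:retract} applies.
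\end{proof}

\begin{proof}[Proof of \cref{lem:req}]
Both claims are by induction on $\beta$. The first follows from the closure properties of small types. The map in the second fixes $\mathsf{inl}\,\ast$ and the elements chosen at $\sigma$, and replaces each $g$ by $\varphi \circ g$.
\end{proof}

\section{Proofs for \texorpdfstring{\cref{sec:implications}}{Section 5}}\label{app:implications}

\begin{proof}[Proof of \cref{lem:support}]
We first show that $V$-families can be amalgamated: if $J$ occurs in $(V,\El)$ and $\fb_j$ is a $V$-family for each $j : J$, then there is a $V$-family $\fc$ with $\fb_j \sqsubseteq \fc$ for all $j$.

After reindexing, we may assume $J \equiv \El\,v$. Let $\fb_j$ be given by $(v_j,b_j)$. By \cref{def:mahlo}(a), there are $v' : V$ and $\varepsilon : \El\,v' \simeq \Sigma(j : J).\El\,v_j$. Let $\fc$ be given by $v'$ and the composite of $\varepsilon$ with $(j,y) \mapsto b_j\,y$. The member of $\fb_j$ at $y$ occurs in $\fc$ at $\varepsilon^{-1}(j,y)$.

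Since $\Bool$ occurs in $(V,\El)$, any two $V$-families can be amalgamated. Since $\Unit$ does, every $\El\,v$ occurs in some $V$-family, namely a constant one.

Now use induction on $t$, with root $v$ and children $h$. For each $j : \El\,v$, we have a $V$-family $\fb_j$ and $t_j : \Br(\fb_j)$ with $h\,j \leq t_j$. Amalgamation gives a $V$-family $\fb$ in which $\El\,v$ occurs and with $\fb_j \sqsubseteq \fb$ for all $j$. By \cref{lem:trees}(a,c), there is $k : \El\,v \to \Br(\fb)$ with $h\,j \leq k\,j$. Then $t \leq \bigsqcup k$ by \cref{lem:trees}(b).
\end{proof}

\begin{proof}[Proof of \cref{thm:M-to-N}]
Let $F$ be monotone. Define
\[
f\,\fb \defeq \big(\Sigma(t : \Br(\fb)).\,\fst(F\,t),\;\; \lambda(t,j).\,\snd(F\,t)\,j\big),
\]
and let $(V,\El)$ be closed under $f$. The types $\Empty$ and $\Bool$ occur in it. Given $t : \Br(V,\El)$, take $\fb$ and $t'$ from \cref{lem:support}. Then $F\,t \sqsubseteq F\,t' \sqsubseteq f\,\fb \sqsubseteq (V,\El)$. Hence $(V,\El)$ is $F$-closed.
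\end{proof}

\begin{proof}[Proof of \cref{lem:common}]
Since $\Empty$ and $\Bool$ occur in $\fa$, \cref{lem:trees}(b) gives a tree $0 : \Br(\fa)$, and an upper bound $t \sqcup t' : \Br(\fa)$ of any two trees in $\Br(\fa)$. We use induction on $\beta$, and apply \cref{lem:stages}(a) without further mention.

If $\beta \equiv \iota\,d$, there are no arguments, and we take $s \defeq 0$.

If $\beta \equiv \sigma\,A\,G$ and $x \equiv (a,y)$, then $G\,a$ is tame, because a request $r$ for it gives a request $(a,r)$ for $\beta$ with the same arity. The induction hypothesis applies to $y$.

Let $\beta \equiv \delta\,A\,G$ and $x \equiv (g,y)$. We proceed in three steps.
\begin{enumerate}
\item The request $\mathsf{inl}\,\ast : \Req_0(\beta)$ shows that $A$ occurs in $\fa$. Since each $g\,a$ is bounded, we have $k : A \to \Br(\fa)$ with $g\,a \preceq k\,a$. So $s_1 \defeq \bigsqcup k$ dominates every $g\,a$.
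\item The code $G(T \circ g)$ is tame. Indeed, let $t : \Br(\fa)$ and $r : \Req_t(G(T \circ g))$, and put $t' \defeq s_1 \sqcup t$. Then $r$ gives $r' : \Req_{t'}(G(T \circ g))$ with the same arity, and $g$ lifts to $g' : A \to W_{t'}$ with $\fstproj{}\circ g' \equiv g$. So $\mathsf{inr}(g',r') : \Req_{t'}(\beta)$ is a request with arity $\ar\,r$. This arity occurs in $\fa$ because $\beta$ is tame.
\item By the induction hypothesis, some $s_2 : \Br(\fa)$ dominates all arguments of $y$. We take $s \defeq s_1 \sqcup s_2$. \qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of \cref{thm:N-to-IR}]
Given $\gamma$, let $\fa$ be $F_\gamma$-closed. We show that every $w : W$ is bounded, using the induction principle of $W$. Suppose all arguments of $x : \sem\gamma(W,T)$ are bounded. As $\gamma$ is tame, \cref{lem:common} gives one $s : \Br(\fa)$ dominating all of them. The tree $s \sqcup s$ has $s$ as a child, so $c\,x \preceq s \sqcup s$ by definition. Therefore $W$ is small by \cref{lem:stages}(c), and \cref{lem:large} gives the required algebra.
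\end{proof}

\begin{proof}[Proof of \cref{thm:IR-to-M}]
For $K : \Fam \to \IR(\UU)$, write
\[
\langle K\rangle \defeq \delta\,\Unit\,(\lambda A.\,\delta\,(A\,\ast)\,(\lambda B.\,K(A\,\ast,B))).
\]
Given $f$, let $\gamma$ be the code that uses $\sigma$ to choose between the six codes $\iota\,\Empty$, $\iota\,\Unit$, $\iota\,\Bool$,
\[
\langle\lambda(I,B).\,\iota(\Sigma(i : I).B\,i)\rangle, \quad
\langle\lambda\fb.\,\iota(\fst(f\,\fb))\rangle, \quad
\langle\lambda\fb.\,\sigma\,(\fst(f\,\fb))\,(\iota \circ \snd(f\,\fb))\rangle.
\]
Let $(V,\El,c)$ be a $\gamma$-algebra with $V : \UU$. A pair $(v,b)$ supplies the two inductive arguments $\lambda\_.v$ and $b$ of $\langle K\rangle$, after which the code continues as $K(\El\,v,\El \circ b)$. So every type required by \cref{def:mahlo} is $\out\,x$ for some input $x$. By \eqref{eq:T}, it occurs in $(V,\El)$ at $c\,x$.
\end{proof}

\begin{proof}[Proof of \cref{cor:main}]
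For (a), combine \cref{thm:IR-to-M} with \cref{thm:M-to-N,thm:N-to-IR}. For (b), equality reflection makes \eqref{eq:T} and \eqref{eq:beta} judgemental. For (c), the proof that $W$ is small uses one family, closed under one $f$ that is determined by $\gamma$. Under univalence, being small is a proposition, so the mere existence of this family suffices. We conclude by \cref{lem:large}.
\end{proof}

\section{Proofs Involving Univalence}\label{app:univalence}

\begin{proof}[Proof of \cref{thm:model}]
Write $M$ for $\kappa_i$ and $\UU$ for $\UU_i$. We use the following facts about the model~\cite{KL}.
\begin{itemize}
\item The type formers $\Sigma$, $\Pi$, $\uplus$ and W are, up to isomorphism, the corresponding operations on simplicial sets.
\item A Kan fibration is a pullback of the universal fibration over $\UU$ exactly when it is \emph{$M$-small}, that is, when its fibre over each simplex has size less than $M$.
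\item Substitution acts by composition, so operations defined in the generic context are strictly stable.
\end{itemize}
For each level of $\UU^+$, let $\Gamma$ be the generic context $(D : \UU^+, \gamma : \IR(D))$. We write $D$ also for the corresponding simplicial set over $\Gamma$.

\emph{Step 1: the functor.} The type $S \defeq \sem\gamma(D,\mathsf{id})$ gives maps of simplicial sets
\[
D \xleftarrow{\;\argu\;} \Pos \xrightarrow{\;\pi\;} S \xrightarrow{\;\out\;} D.
\]
Let $P \defeq \Sigma_\out \Pi_\pi \argu^*$ be the resulting endofunctor on simplicial sets over $D$. It preserves monomorphisms and commutes with pullback along maps into $\Gamma$.

The type of codes is a W-type, hence a strict initial algebra. We can therefore repeat the induction of \cref{lem:poly}(c), for $\varphi \defeq T$, in the extensional internal language of simplicial sets. For every type $X$ and term $T : X \to D$ of the model, this gives an isomorphism $\sem\gamma(X,T) \cong P(X,T)$ that respects $\out$ and $\argu$.

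\emph{Step 2: fibrancy.} Define a chain of monomorphisms over $D$ by $W_0 \defeq \emptyset$ and $W_{\xi+1} \defeq P\,W_\xi$, taking unions at limit ordinals. We claim that $W_\xi \to \Gamma$ is an $M$-small Kan fibration for all $\xi < M$.

At a successor, $W_\xi$ is isomorphic to a type $X : \UU$, and $W_{\xi+1}$ to the type $\sem\gamma(X,T) : \UU$. At a limit, the union is a Kan fibration because horns are finite, and it is $M$-small because $M$ is regular. For the same reason, $W_M \to \Gamma$ is a Kan fibration.

\emph{Step 3: size.} Pull everything back along a simplex $\Delta[n] \to \Gamma$. For $\xi < M$, the type $\Req(\gamma,W_\xi,T)$ and its family of arities are in $\UU$. So there is an infinite cardinal $\lambda(\xi) < M$ bounding the number of simplices in the total space of this family. Since $M$ is Mahlo, there is an uncountable regular $\kappa < M$ with $\lambda(\xi) < \kappa$ for all $\xi < \kappa$.

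Let $x$ be an $m$-simplex of $\sem\gamma(W_\kappa,T)$. It consists of a list of choices, made while descending through $m$-simplices of the type of codes. At $\sigma\,A\,G$, the choice is a section of $A$ over $\Delta[m]$. At $\delta\,A\,G$, it is a map $g : A \to W_\kappa$ over $\Delta[n]$, where $A$ is a simplicial set over $\Delta[m]$. The list is finite, since the subtree relation of a W-type in presheaves is wellfounded~\cite{MP}.

We show by induction along the list that the maps $g$ all factor through some $W_\xi$ with $\xi < \kappa$. Suppose that those before the current $\delta\,A\,G$ factor through $W_\xi$. Then the earlier choices form an $m$-simplex of $\Req(\gamma,W_\xi,T)$ with arity $A$. Hence $A$ has at most $\lambda(\xi) < \kappa$ simplices. By regularity, the current $g$ factors through $W_{\xi'}$ for some $\xi'$ with $\xi \leq \xi' < \kappa$.

It follows that $x$ lies in $P\,W_\xi = W_{\xi+1}$ for some $\xi < \kappa$. So over $\Delta[n]$ the chain is constant from $\kappa$ on. The simplex was arbitrary, so $W_M \to \Gamma$ is $M$-small, and the inclusion $W_M \to P\,W_M$ is an isomorphism.

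\emph{Step 4: the rules.} Let $U : \UU$ classify $W_M$, let $T$ be its map to $D$, and let $c$ be the inverse of the isomorphism just found. Since $c$ is a map over $D$, equation \eqref{eq:T} holds strictly. These data are given in the generic context, so they are stable under substitution.

For the eliminator, pull back along any map into $\Gamma$, and let $Q$ and $m$ be given. We define sections $e_\xi$ of $Q$ over $W_\xi$ by transfinite recursion. The inclusion $W_{\xi+1} \to U$ is the restriction of $c$ to $P\,W_\xi$, and the arguments of any $x$ in $P\,W_\xi$ lie in $W_\xi$. So we can put
\[
e_{\xi+1}(c\,x) \defeq m\,x\,(e_\xi \circ \argu_x),
\]
and take unions at limits. By induction, the $e_\xi$ are compatible. As $P\,W_M$ is the union of the $P\,W_\xi$, the section $e_M$ satisfies \eqref{eq:beta} strictly. Another induction shows that it is the only section that does. Uniqueness makes it stable under substitution.
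\end{proof}

\begin{proof}[Proof of \cref{thm:higher}]
We use Rijke's theorem that the image of a map from a small type to a locally small type is small~\cite{rijke}. In particular, a union of small subtypes of $D$, indexed by a small type, is small. By recursion on trees, define subtypes
\[
S_{\blim_A h} \defeq \text{the image of } \out : \sem\gamma\Big(\bigcup_{a : A} S_{h\,a}\Big) \to D.
\]
Induction on $t$, with \cref{lem:poly}(a,b) applied to inclusions, shows three things. Each $S_t$ is small. If $t \leq t'$, then $S_t \subseteq S_{t'}$. And $S_t$ is contained in every $\gamma$-closed subtype.

By \cref{lem:req}, the operation $F\,t \defeq (\Req(\gamma,S_t), \lambda r.\,\|\ar\,r\|_0)$ is monotone. \Cref{thm:M-to-N} gives an $F$-closed family $\fa$. The subtype $U \defeq \bigcup_{t : \Br(\fa)} S_t$ is small and contained in every $\gamma$-closed subtype. It remains to show that it is $\gamma$-closed.

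Call $\beta$ tame if $\|\ar\,r\|_0$ occurs in $\fa$ for all $t : \Br(\fa)$ and $r : \Req(\beta,S_t)$. We claim that, for tame $\beta$ and $x : \sem\beta(U)$, there merely is $s : \Br(\fa)$ such that all arguments of $x$ lie in $S_s$. The goal is a proposition, and the induction of \cref{lem:common} applies with $S_t$ in place of $W_t$. Only step 1 of the case $\delta\,A\,G$ changes.

There, we know that $\|A\|_0$ occurs in $\fa$, and we have $g : A \to U$. For each $z : \|A\|_0$, there merely is $t : \Br(\fa)$ such that $g\,a$ lies in $S_t$ whenever $|a| = z$. To see this, assume $z \equiv |a_0|$ and take $t$ with $g\,a_0$ in $S_t$. Any $a$ with $|a| = z$ is merely equal to $a_0$, and membership in $S_t$ is a proposition. By choice, there merely is a function $k : \|A\|_0 \to \Br(\fa)$ selecting such trees. Then $s_1 \defeq \bigsqcup k$ satisfies $g\,a \in S_{s_1}$ for all $a$, and steps 2 and 3 go through as before.

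Finally, let $x : \sem\gamma(U)$, and take $s$ from the claim. By \cref{lem:poly}(c), $x$ comes from an element of $\sem\gamma(S_s)$ with the same output. Hence $\out\,x$ lies in $S_{s \sqcup s} \subseteq U$.
\end{proof}

\end{document}
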